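\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defs}[theorem]{Definitions and notation}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Remarks and open problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\title{Real noncommutative Jordan division algebras.\\
A pinching theorem, and the classification\\ without a hypothesis on the dimension}
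\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $A\ne0$ be a real algebra, with no associativity assumed. We call $A$ a
\emph{division algebra} if the maps $L_a:b\mapsto ab$ and $R_a:b\mapsto ba$ are
bijective whenever $a\neq0$. We call it \emph{normed} if it carries a norm with
$\|ab\|\le\|a\|\,\|b\|$.

Kaidi [Kai 77] showed that a normed noncommutative Jordan division algebra is
quadratic. By Osborn's description [Os 62], it is then of the form $\R\oplus V$,
where $V$ is an inner product space,
\[
xy=-\ip xy+x\times y\qquad(x,y\in V),
\]
and the trilinear form $\omega(x,y,z)=\ip{x\times y}z$ is alternating. The only
possible finite dimensions are $1,2,4,8$ [BM 58], [Ke 58]. The main theorem of
Rochdi's thesis [Roc 94, Th\'eor\`eme 4.17], obtained with Cuenca, De Los Santos
and Kaidi [CDKR 99], identifies the algebras of dimension $8$ with the vector
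isotopes $\OO(s)$ of the octonions. Darp\"o later gave normal forms for $s$ and
completed the classification of the finite-dimensional flexible real division
algebras [Da 06], [Da 07].

All of these classifications assume that the dimension is finite. Finiteness is
known to follow from certain exact conditions. One is the identity
$\|ab\|=\|a\|\,\|b\|$, together with division [Wr 53], a unit [UW 60], or
third-power associativity [Ram 26]. Another is Osborn's property, that any two
elements generate a subalgebra of dimension at most $4$; see [Os 62], [Kai 77] and
[Roc 94, Th\'eor\`eme 3.13]. In dimension $8$ these conditions are met only by
$\OO$ and its mutations, so they do not reach the general algebra $\OO(s)$. The
weaker condition $\|ab\|\ge\rho\|a\|\,\|b\|$ was studied by Kaidi, Ram\'irez and
Rodr\'iguez [KRR 02], who carried over parts of the absolute-valued theory for
$\rho$ near $1$. The book [CR 14] is a general reference.

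We say that an alternating trilinear form $\omega$ on a real inner product space
is \emph{pinched with ratio $C$} if, for some $m>0$,
\[
m\,|x\wedge y|\le\|\omega(x,y,\cdot)\|\le Cm\,|x\wedge y|\qquad\text{for all }x,y.
\]
Here $|x\wedge y|^2=|x|^2|y|^2-\ip xy^2$. Ratio $1$ is the classical case of a
vector cross product. Our principal result is the following (Theorem
\ref{pinch}).

\begin{itheorem}
A real inner product space which carries an alternating trilinear form pinched
with ratio $2$ has dimension $0$, $1$, $3$ or $7$.
\end{itheorem}

We prove two further finiteness theorems. For the second, call $A$
\emph{amenable}, as is done for associative algebras [El 03], if for every
finite-dimensional subspace $F$ and every $\varepsilon>0$ there is a
finite-dimensional subspace $E\ne0$ with $\dim(E+FE)\le(1+\varepsilon)\dim E$.
Together, the three theorems give this form of the classification (Theorem
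\ref{main}).

\begin{itheorem}
Let $A$ be a real flexible quadratic algebra without zero divisors, of arbitrary
dimension; for instance, a normed noncommutative Jordan division algebra. The
following are equivalent.
\begin{enumerate}
\item $A$ is isomorphic to $\R$, $\C$, $\HH^{(\lambda)}$ with
$\lambda\ne\frac12$, or $\OO(s)$.
\item $\omega$ is pinched with ratio $2$ for some inner product on $V$.
\item Any two elements of $A$ generate a finite-dimensional subalgebra.
\item $A$ is amenable, and $\omega$ is pinched with some finite ratio for the
inner product of $A$.
\end{enumerate}
\end{itheorem}

Osborn's property is a special case of both 2 and 3. The pinching theorem also has
a consequence in which no identity is assumed (Corollary \ref{UW}): a real unital
algebra with an inner product norm such that $|1|=1$ and
$\frac12|a|\,|b|\le|ab|\le|a|\,|b|$ belongs to the list in 1.

The starting point is an idea of [Roc 94, Lemme 3.5 and Remarques 3.6]: an
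orthonormal pair at which $|x\times y|$ is extremal generates a subalgebra of
dimension $4$. This uses the first variation. At a minimum, the second variation
shows that the subalgebra acts on its whole orthogonal complement with a single
orientation. A fourth independent vector gives a homotopy which reverses that
orientation. For ratio $2$, we obtain a contradiction from the fact that an
operator has nonempty spectrum. For an amenable algebra, we obtain it from a
winding number. We do not know whether the constant $2$ can be replaced by every
finite constant without amenability, and we do not claim that it is optimal.

Section 1 collects the known results that we use. Section 2 treats minimal pairs,
and Section 3 contains the two theorems on pinched forms. Section 4 deals with
subalgebras on two generators and proves the classification. Section 5 gives an
example which marks the limits of the hypotheses.

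\section{Generalities and prerequisites}

\begin{defs}
An algebra is \emph{flexible} if $(ab)a=a(ba)$, and \emph{noncommutative Jordan}
if in addition $(a^2b)a=a^2(ba)$. A unital algebra is \emph{quadratic} if
$1,a,a^2$ are always linearly dependent. Flexible quadratic algebras are
noncommutative Jordan.

Let $V$ be a real inner product space with an alternating trilinear form $\omega$.
Suppose that each $\omega(x,y,\cdot)$ is represented by a vector $x\times y\in V$.
We write $A(V,\omega)$ for the orthogonal sum $\R1\oplus V$, with $|1|=1$, with
unit $1$, and with $xy=-\ip xy+x\times y$ on $V$. For $x\in V$, the operator $L_x$
on this algebra and the operator $f_x:y\mapsto x\times y$ on $V$ are skew. If
$a=\alpha+x$ and $b=\beta+y$, then
\begin{equation}\label{norm}
|ab|^2=\bigl(|a|^2|b|^2-|x\wedge y|^2\bigr)+|x\times y|^2 .
\end{equation}
Both terms are nonnegative. Hence $A(V,\omega)$ has no zero divisors exactly when
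$\omega(x,y,\cdot)\ne0$ for all independent $x,y$.
\end{defs}

\begin{note}\label{quad}
Every real flexible quadratic algebra without zero divisors is an $A(V,\omega)$;
see [Os 62] or [Roc 94, \S1.3]. A nonzero real noncommutative Jordan algebra
without zero divisors is quadratic in each of the following cases.
\begin{enumerate}
\item It is a normed division algebra [Kai 77], [Roc 94, \S\S1.2, 2.2].
\item It is normed, and $\|ab\|\ge\rho\|a\|\,\|b\|$ for some $\rho>0$
[Roc 94, \S2.2].
\item Each element generates a finite-dimensional subalgebra. This follows from
Frobenius' theorem and [Roc 94, Lemme 1.8].
\end{enumerate}
\end{note}

The mutation $\HH^{(\lambda)}$ is $\HH$ with the product
$\lambda ab+(1-\lambda)ba$. Write $\OO=A(\R^7,\varphi)$. For a positive definite
symmetric operator $s$ on $\R^7$, the vector isotope $\OO(s)$ is the algebra
attached to the form $\varphi(sx,sy,sz)$.

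\begin{theorem}[{[Roc 94, Th\'eor\`emes 3.12 and 4.17], [CDKR 99]}]\label{fin}
The finite-dimensional real flexible quadratic algebras without zero divisors are,
up to isomorphism, $\R$, $\C$, the $\HH^{(\lambda)}$ with $\lambda\ne\frac12$,
and the $\OO(s)$. Two algebras $\OO(s)$, $\OO(s')$ are isomorphic if and only if
$s$ and $s'$ are conjugate under $G_2$.
\end{theorem}

\section{The four-dimensional subalgebra of a minimal pair}\label{minimal}

Let $V$ be an infinite-dimensional real inner product space, and let $\omega$ be
pinched with ratio $C$. Rescale $\omega$ so that the infimum of
$\|\omega(x,y,\cdot)\|$ over orthonormal pairs is $1$. The product $\times$ is
defined and continuous on the completion of $V$.

To make the infimum attained we use an ultrapower, a tool used for
absolute-valued algebras in [KRR 97]. Let $\widetilde V$ be the Hilbert space
ultrapower of the completion along a free ultrafilter on $\mathbb N$. It is not
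separable. The termwise product on $\widetilde V$ comes from an alternating form
and satisfies
\begin{equation}\label{bounds}
|u\wedge v|\le|u\times v|\le C\,|u\wedge v| .
\end{equation}
Choose orthonormal pairs $(x_n,y_n)$ in $V$ with $|x_n\times y_n|\to1$. They define
orthonormal vectors $x,y\in\widetilde V$, and $z=x\times y$ is a unit vector
orthogonal to both.

\begin{lemma}\label{hess}
We have $y\times z=x$ and $z\times x=y$. If $(p,q,r)$ is one of the triples
$(x,y,z)$, $(z,x,y)$, $(z,y,-x)$, and if $\xi,\eta\in\widetilde V$ are orthogonal
to $x,y,z$, then
\begin{equation}\label{second}
|p\times\eta-q\times\xi|^2+2\ip{r\times\xi}\eta\ge|\xi|^2+|\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $-f_x^2-1$ is nonnegative on $x^\perp$, and its quadratic form
vanishes at $y$. So it annihilates $y$, which gives $z\times x=y$. Exchanging $x$
and $y$ gives $y\times z=x$.

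In each of the three triples $p\times q=r$, so
\[
(p+t\xi)\times(q+t\eta)=r+t(p\times\eta-q\times\xi)+t^2\,\xi\times\eta .
\]
The coefficient of $t$ is orthogonal to $r$, because $r\times p$ and $r\times q$
lie in $\spn(x,y,z)$. Also
$|(p+t\xi)\wedge(q+t\eta)|^2=1+t^2(|\xi|^2+|\eta|^2)+O(t^4)$. Square the lower
bound in \eqref{bounds} and compare the terms in $t^2$.
\end{proof}

\section{Pinched forms}

\subsection{Ratio two}

Keep the notation of Section \ref{minimal}, and suppose that $C=2$. Choose a unit
vector $w\in\widetilde V$ orthogonal to $x,y,z$, and put $F=\spn(x,y,z,w)$. The
smallest closed subspace of $\widetilde V$ which contains $F$ and is closed under
$\times$ is separable. Its orthogonal complement is therefore nonzero, and it is
invariant under the skew operators $f_v$, $v\in F$. Let $\cH$ be the
complexification of this complement.

The operators $S_v=if_v$ on $\cH$ are self-adjoint and depend linearly on
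$v\in F$. By \eqref{bounds},
\begin{equation}\label{S}
|v|\,|\xi|\le|S_v\xi|\le2|v|\,|\xi|\qquad(\xi\in\cH).
\end{equation}
For a unit vector $v\in F$, let $P_v$ be the spectral projection of $S_v$ for
$[1,2]$. It is norm continuous in $v$, and $P_{-v}=1-P_v$. Complex conjugation
exchanges $P_v$ and $P_{-v}$, so both are nonzero.

\begin{lemma}\label{blocks}
Let $u,v\in F$ be orthonormal. Then:
\begin{enumerate}
\item the operator $P_{-v}S_uP_v:P_v\cH\to P_{-v}\cH$ is invertible;
\item $\|P_vS_uP_v\|^2\le\frac98$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=S_v$, $N=S_u$ and $P=P_v$.

1. For $g\in P\cH$, inequality \eqref{S} gives
\[
|(N\pm\tfrac32)g|\ge|(N\pm S)g|-|(S-\tfrac32)g|\ge(\sqrt2-\tfrac12)|g| .
\]
Suppose that $\xi_n\in P\cH$ are unit vectors with $(1-P)N\xi_n\to0$. The vectors
$g_n^\pm=(N\pm\frac32)\xi_n$ are at distance $o(1)$ from $P\cH$. Put
$\gamma_n=\max(|g_n^+|,|g_n^-|)$, so that $\gamma_n\ge\frac32$. The last display
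gives
\[
|(N^2-\tfrac94)\xi_n|\ge(\sqrt2-\tfrac12)\gamma_n-o(1).
\]
On the other hand, for $1\le|t|\le2$ we have
$(t^2-\frac94)^2\le\frac14\bigl((t+\frac32)^2+(t-\frac32)^2\bigr)$. By the spectral
theorem, $|(N^2-\frac94)\xi_n|\le\gamma_n/\sqrt2$. This is a contradiction, since
$\sqrt2-\frac12>1/\sqrt2$. Thus $P_{-v}S_uP_v$ is bounded below on $P_v\cH$.
Replacing $v$ by $-v$ shows that its adjoint is bounded below too.

2. Let $\theta$ be a point of the spectrum of $PNP$ on $P\cH$, and let $\xi$ run
through a sequence of approximate unit eigenvectors. Put
\[
s=\ip{S\xi}\xi\ge1,\qquad\sigma=|S\xi|^2,\qquad
b=\re\ip{N\xi}{S\xi}=\theta s+o(1).
\]
By \eqref{S}, the real Gram matrix $G$ of $S\xi,N\xi$ has its eigenvalues in
$[1,4]$. The first diagonal entry of $(G-1)(4-G)\ge0$ gives
\[
b^2\le(\sigma-1)(4-\sigma)=\sigma-(\sigma-2)^2\le\sigma .
\]
Since $(S-1)(2-S)\ge0$ on $P\cH$, we also have $\sigma\le3s-2\le\frac98s^2$. Hence
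$\theta^2\le\frac98$.
\end{proof}

\begin{lemma}\label{chiral}
Put $a=S_x+iS_y$, $P=P_z$ and $P'=P_{-z}$. For every unit vector $\xi\in P\cH$,
\[
|P'a\xi|^2-|P'a^*\xi|^2\ge\tfrac74 .
\]
\end{lemma}

\begin{proof}
Applying \eqref{second} to real and imaginary parts, we get
\[
|S_p\eta-S_q\zeta|^2-2\re\ip{iS_r\zeta}\eta\ge|\zeta|^2+|\eta|^2
\qquad(\zeta,\eta\in\cH).
\]
For the triple $(x,y,z)$ with $\zeta=-i\xi$ and $\eta=\xi$, this reads
$|a\xi|^2\ge2+2\ip{S_z\xi}\xi$. Therefore
\begin{equation}\label{one}
|P'a\xi|^2+|Pa\xi|^2\ge4 .
\end{equation}
For $(z,x,y)$ with $\zeta=\xi$, and for $(z,y,-x)$ with $\zeta=i\xi$, it reads
\begin{align*}
|S_z\eta_1-S_x\xi|^2-2\re\ip{iS_y\xi}{\eta_1}&\ge1+|\eta_1|^2,\\
|S_z\eta_2-iS_y\xi|^2-2\re\ip{S_x\xi}{\eta_2}&\ge1+|\eta_2|^2 .
\end{align*}
Put $h=\eta_1+\eta_2$ and $k=\eta_1-\eta_2$, which are arbitrary vectors. Twice the
sum of the two inequalities is
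\[
|S_zh-a\xi|^2+|S_zk-a^*\xi|^2-2\re\ip{a\xi}h+2\re\ip{a^*\xi}k\ge4+|h|^2+|k|^2 .
\]
Take $h=Pa\xi$ and $k=-P'a^*\xi$. Since $\|(S_z-1)P\|\le1$ and
$\|(S_z+1)P'\|\le1$, we obtain
\[
|P'a\xi|^2+|Pa^*\xi|^2\ge4+2|Pa\xi|^2+2|P'a^*\xi|^2 .
\]
By Lemma \ref{blocks}, $|Pa^*\xi|^2\le\frac92$. Adding \eqref{one} now gives
$2|P'a\xi|^2\ge\frac72+2|P'a^*\xi|^2$.
\end{proof}

\begin{theorem}\label{pinch}
Let $V$ be a real inner product space with an alternating trilinear form pinched
with ratio $2$. Then $\dim V\in\{0,1,3,7\}$.
\end{theorem}

\begin{proof}
If $\dim V$ is finite, apply \eqref{norm} and Theorem \ref{fin}. Suppose that it
is infinite, and use the notation above. For $0\le t\le\pi$ and $u\in\spn(x,y)$,
put
\[
v(t)=z\cos t+w\sin t,\qquad O_t(u)=P_{-v(t)}S_uP_{v(t)} .
\]
By Lemma \ref{blocks}, $O_t(u):P_{v(t)}\cH\to P_{-v(t)}\cH$ is invertible for
$u\ne0$. So the operator $T_t=O_t(x)^{-1}O_t(y)$ on $P_{v(t)}\cH$ has no real
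spectrum.

Let $\lambda$ be a point of the spectrum of $T_0$ with largest imaginary part. It
is a boundary point, hence an approximate eigenvalue. Along approximate unit
eigenvectors $\xi$,
\[
P'a\xi=(1+i\lambda)O_0(x)\xi+o(1),\qquad
P'a^*\xi=(1-i\lambda)O_0(x)\xi+o(1).
\]
Lemma \ref{chiral} forces $|1+i\lambda|>|1-i\lambda|$, that is, $\im\lambda<0$. So
the spectrum of $T_0$ lies in the lower half-plane.

A norm continuous path of projections is implemented by a norm continuous path of
unitaries. We may therefore regard $T_t$ as a norm continuous path of operators on
one space. The Riesz idempotent of $T_t$ for the upper half-plane is then norm
continuous, and it vanishes at $t=0$. A nonzero idempotent has norm at least $1$,
so this one vanishes for all $t$. Thus the spectrum of $T_\pi$ also lies in the
lower half-plane.

But $v(\pi)=-z$, so $O_\pi(u)=O_0(u)^*$ and
$T_\pi=\bigl(O_0(y)O_0(x)^{-1}\bigr)^*$. The spectrum of $T_\pi$ is therefore the
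complex conjugate of that of $T_0$, and lies in the upper half-plane. Hence it is
empty, which is impossible because $P_{-z}\cH\ne0$.
\end{proof}

\subsection{Arbitrary ratio}

Let $\mathcal A$ be a unital $C^*$-algebra with a tracial state $\tau$. Call a
triple $(I,J,K)$ of skew-adjoint elements \emph{regular} if all its nontrivial
real linear combinations are invertible. Call it \emph{definite} if $I$ is
invertible and
\[
h=JI^{-1}K-KI^{-1}J
\]
is positive and invertible. The next proof uses two classical tools: the winding
number of a map on $S^3$, and Lyapunov's integral for the equation $T^*K-KT>0$
(compare [OS 62]).

\begin{lemma}\label{wind}
A definite triple $(I,J,K)$ is regular, and no path of regular triples joins it to
$(I,J,-K)$.
\end{lemma}

\begin{proof}
For $u\in\R^3$ put $N_u=u_1I+u_2J+u_3K$. If $N_u$ is not invertible, there is a
state $\phi$ with $\phi(N_u^*N_u)=0$. By the Cauchy--Schwarz inequality, $u$ is
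then in the radical of the alternating form
\[
(v,v')\longmapsto\phi(N_vI^{-1}N_{v'}-N_{v'}I^{-1}N_v).
\]
Since $\phi(h)>0$, this radical is $\R e_1$. As $I$ is invertible, $u=0$. So
definite triples are regular.

For a regular triple, $g=t_0+t_1I+t_2J+t_3K$ is invertible on $S^3$. Put
$\theta=g^{-1}dg$ and $\nu=\int_{S^3}\tau(\theta^3)$. The trace property gives
$d\,\tau(\theta^3)=-\tau(\theta^4)=0$. By Stokes' theorem, $\nu$ is constant along
paths of regular triples; these may be taken polygonal, since regularity is an
open condition. Replacing $K$ by $-K$ changes the sign of $\nu$. It thus suffices
to join a definite triple, through definite triples, to one with $\nu\ne0$.

Put $T=I^{-1}J$. Then $T^*=ITI^{-1}$ and $h=T^*K-KT$. For fixed $I$ and $J$, the
elements $K$ which give a definite triple form a convex set. By regularity $T$ has
no real spectrum. Let $e_+$ and $e_-$ be its Riesz idempotents for the upper and
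lower half-planes. For $0\le s\le1$ put
\[
T_s=(1-s)T+si(e_+-e_-),\qquad u_\pm(t)=\exp(\pm itT_s)\,e_\pm,
\]
\[
K_s=i\int_0^\infty\bigl(u_+^*u_+-u_-^*u_-\bigr)\,dt .
\]
The integrand decays exponentially, uniformly in $s$. The element $T_s$ is a
holomorphic function of $T$, by a function which commutes with complex
conjugation. Hence $T_s^*=IT_sI^{-1}$, and $IT_s$ is skew-adjoint. Integrating the
derivatives of $u_\pm^*u_\pm$ gives
\[
T_s^*K_s-K_sT_s=e_+^*e_++e_-^*e_-\ge\tfrac12 .
\]
So we may join $K$ to $K_0$ by a segment and then follow the path
$(I,IT_s,K_s)$. This reduces us to the case $T^2=-1$.

For a positive invertible $c$, the change $(I,J,K)\mapsto(cIc,cJc,cKc)$ replaces
$T$ by $c^{-1}Tc$ and $h$ by $chc$. It can be made along the path $c^s$. Taking
$c=(1+T^*T)^{-1/2}$ makes $T$ unitary. Then $T^*=-T$, so $T$ anticommutes with $I$
and commutes with $|I|$. Taking next $c=|I|^{-1/2}$ gives $I^2=-1$ and leaves $T$
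unchanged. Finally, $K=T$ gives $h=2$, so we may move $K$ to $T$ along a segment.

Now $I,J,K$ anticommute, their squares are $-1$, and $IJK=1$. For such a triple
$\tau(\theta^3)$ is $\pm6$ times the volume form of $S^3$, so $\nu\ne0$.
\end{proof}

\begin{theorem}\label{amen}
If $A=A(V,\omega)$ is amenable and $\omega$ is pinched with some finite ratio,
then $A$ is finite-dimensional.
\end{theorem}

\begin{proof}
Suppose not, and let $\cH$ now denote the complexified completion of $A$. For
$0\ne v\in V$, the operator $L_v$ is skew, and by \eqref{norm} it is bounded and
bounded below. So it is invertible on $\cH$. Let $\ell_v$ be its image in the
Calkin algebra, and let $\mathcal A$ be the unital $C^*$-algebra generated by all
the $\ell_v$.

We first construct a trace, by the usual F{\o}lner argument. Given $F$ and
$\varepsilon$, choose $E$ as in the definition of amenability, and let $p$ be the
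orthogonal projection onto it. As $A$ has no zero divisors,
$\dim F\le(1+\varepsilon)\dim E$. For $v\in F\cap V$, the operator
$[p,L_v]=pL_v(1-p)-(1-p)L_vp$ has rank at most $2\varepsilon\dim E$. Let $\tau$ be
a weak$^*$ cluster point of the states
$N\mapsto\operatorname{tr}(pN)/\dim E$ as $F$ increases and $\varepsilon\to0$.
Then $\tau$ vanishes on compact operators, and $\tau(L_vN)=\tau(NL_v)$ for all
$v\in V$ and all bounded $N$. So $\tau$ induces a tracial state on $\mathcal A$.

Multiplying $\omega$ by a positive constant multiplies each $\ell_v$ by that
constant. We may thus use the normalization and the notation of Section
\ref{minimal}. The orthogonal complement of $1,x,y,z$ in $\R\oplus\widetilde V$ is
invariant under $L_x^{\pm1}$ and $L_y$. For $\xi$ in this complement, take
$\eta=L_x^{-1}L_y\xi$ in \eqref{second}. This gives
\[
\ip{L_z\xi}{L_x^{-1}L_y\xi}\ge\tfrac12|\xi|^2 .
\]
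Put $z_n=x_n\times y_n$. For some $n$, the same inequality holds for
$(x_n,y_n,z_n)$, with $\frac14$ in place of $\frac12$, for all $\xi$ in the
completion of $A$ orthogonal to $1,x_n,y_n,z_n$. Otherwise a sequence of unit
counterexamples would give a counterexample in the ultrapower, since the operators
$L_{x_n}^{-1}$ are uniformly bounded.

For this $n$, the triple $(\ell_{x_n},\ell_{y_n},\ell_{z_n})$ is definite in
$\mathcal A$. Choose $w\in V$ outside $\spn(x_n,y_n,z_n)$. The triples
\[
(\ell_{x_n},\ \ell_{y_n},\ \ell_{z_n}\cos t+\ell_w\sin t),\qquad0\le t\le\pi,
\]
are all regular. This contradicts Lemma \ref{wind}.
\end{proof}

\section{Classification in arbitrary dimension}

\subsection{Subalgebras with two generators}

\begin{lemma}\label{osb}
Suppose that $A(V,\omega)$ has no zero divisors, and that
$u\times(u\times v)\in\spn(u,v)$ for all $u,v\in V$. Then $V$ is
finite-dimensional.
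\end{lemma}

\begin{proof}
This is the known case of Osborn's property; we deduce it from Theorem
\ref{pinch}. We may assume that $\dim V\ge3$. For a unit vector $u$, every nonzero
vector of $u^\perp$ is an eigenvector of $f_u^2$. So $f_u^2=-\lambda(u)^2$ on
$u^\perp$, with $\lambda(u)>0$. For orthonormal $u,v$ we get
$\lambda(u)=|u\times v|=\lambda(v)$. Any two unit vectors have a common orthogonal
unit vector, so $\lambda$ is constant and $\omega$ is pinched with ratio $1$.
\end{proof}

\begin{theorem}\label{two}
Let $A=A(V,\omega)$ have no zero divisors. If any two elements of $A$ generate a
finite-dimensional subalgebra, then $A$ is finite-dimensional.
\end{theorem}

\begin{proof}
Let $B(u,v)$ be the smallest subspace of $V$ which contains $u,v$ and is closed
under $\times$. By Theorem \ref{fin} its dimension is $0$, $1$, $3$ or $7$. In the
last case it has an inner product for which $\omega$ is the octonion form. We
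shall glue multiples of these inner products into one inner product on $V$.

\emph{Step 1: the spectrum of $f_u$.} Let $u\ne0$. The skew operator $f_u$ has
kernel $\R u$, and each vector lies in a finite-dimensional invariant subspace. So
$u^\perp$ is the orthogonal direct sum of eigenspaces
$E_j(u)=\ker(f_u^2+\lambda_j(u)^2)$, with distinct $\lambda_j(u)>0$. If $v$ has
nonzero components in $k$ of them, then $B(u,v)$ contains $u$, these components
and their images under $f_u$. Hence $1+2k\le7$. So there are at most three
eigenspaces, and $f_u$ is bounded.

Let $d$ be the largest number of eigenspaces that occurs. If $d\le1$, Lemma
\ref{osb} applies. Assume that $d\ge2$, and fix $x$ with $d$ eigenspaces. In what
follows, continuity and analyticity refer to finite-dimensional subspaces of $V$.
For small $\delta>0$ consider the convex set
\[
\Omega=\{u\in V:\|f_u-f_x\|<\delta\}.
\]
It meets each finite-dimensional subspace in an open set, and it spans $V$.

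For $u\in\Omega$, the self-adjoint operator $if_u$ on the complexified completion
has spectrum near each $\lambda_j(x)$. By the maximality of $d$, it has exactly one
spectral point $\lambda_j(u)$ there. The corresponding spectral projection
$P_j(u)$ is analytic in $u$, and $if_uP_j(u)=\lambda_j(u)P_j(u)$. So $\lambda_j$ is
analytic. Differentiating in a direction $w\in V$ gives
$P_j\,if_w\,P_j=(\partial_w\lambda_j)P_j$. Let $e$ be \emph{any} unit vector of
$E_j(u)$, and put $e'=u\times e/\lambda_j(u)$. Evaluating on the eigenvector
$e+ie'$, we find
\begin{equation}\label{grad}
\partial_w\lambda_j(u)=\ip{e\times e'}w\qquad(w\in V).
\end{equation}

\emph{Step 2: adapted subspaces.} Call $y$ \emph{full} if it has a nonzero
component in every $E_j(x)$. Then $\dim B(x,y)=7$. The spaces $B(x,y)$ with $y$
full cover $V$.

Seven monomials which form a basis of $B(x,y)$ remain a basis of $B(u,v)$ for
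$(u,v)$ near $(x,y)$. The dimension of $B(u,v)\cap E_j(u)$ is the rank on $B(u,v)$
of the projection onto $E_j(u)$. These ranks are lower semicontinuous and have sum
$6$, so they are constant near $(x,y)$. The set of full vectors is path connected,
since $\dim E_j(x)\ge2$. Hence the numbers
\[
n_j=\tfrac12\dim\bigl(B(x,y)\cap E_j(x)\bigr)\ge1
\]
do not depend on the full vector $y$.

Call a $7$-dimensional subspace $B$ closed under $\times$ \emph{adapted} if it
meets $\Omega$ and $\dim(B\cap E_j(u))=2n_j$ for all $j$ and all
$u\in B\cap\Omega$. By the same rank argument and the convexity of $\Omega$, it is
enough to check this at one $u$. Thus, for $y$ full, $B(u,v)$ is adapted whenever
$(u,v)$ is near $(x,y)$.

\emph{Step 3: a global inner product.} Define on $\Omega$ the analytic function
\[
q(u)=|u|^{-1}\prod_j\lambda_j(u)^{n_j}.
\]
By \eqref{grad}, $\partial_wq(u)=2\ip{Q(u)}w$ for all $w\in V$, where $Q(u)$ is a
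linear combination of $u$ and of vectors $e\times e'$, one for each $j$. If $B$ is
adapted and $u\in B\cap\Omega$, each $e$ may be chosen in $B$. Hence $Q(u)\in B$.

Let $B$ be adapted, and let $|\cdot|_B$ be the Euclidean norm for which
$\omega|_B$ is the octonion form. For $u\in B\cap\Omega$, put the $2$-form
$\iota_u\omega$ on $B$ in normal form with respect to each of the two inner
products. This gives
\[
\pm6\,q(u)\,\iota_u\mathrm{vol}=(\iota_u\omega)^{\wedge3}
=\pm6\,|u|_B^2\,\iota_u\mathrm{vol}_B ,
\]
where $\mathrm{vol}$ and $\mathrm{vol}_B$ are the two volume forms on $B$. So
$q(u)=c_B|u|_B^2$ on $B\cap\Omega$, with a constant $c_B>0$.

Let $b$ be half the Hessian of $q$ at $x$. It is a symmetric bilinear form on $V$.
Each vector of $V$ lies, together with $x$, in an adapted subspace. It follows that
$b$ is positive definite and that $q(u)=b(u,u)$ on $\Omega$. Therefore
$b(u,w)=\ip{Q(u)}w$ for $u\in\Omega$. As $\Omega$ spans $V$, the map $Q$ extends
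to an injective linear map of $V$ with $b(u,w)=\ip{Qu}w$. This map preserves every
adapted subspace, so it is bijective.

\emph{Step 4: conclusion.} The product attached to $\omega$ and $b$ is
$u\times'v=Q^{-1}(u\times v)$. It preserves each adapted subspace, and there it is
a multiple of an octonion cross product. Hence
\[
u\wedge v\wedge\bigl(u\times'(u\times'v)\bigr)=0
\]
for $(u,v)$ near $(x,y)$, in any finite-dimensional subspace containing $x$ and a
full vector $y$. The identity is polynomial, so it holds for all $u,v\in V$. Lemma
\ref{osb}, applied with the inner product $b$, completes the proof.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{main}
Let $A=A(V,\omega)$ be a real flexible quadratic algebra without zero divisors.
The following are equivalent.
\begin{enumerate}
\item $A$ is isomorphic to $\R$, $\C$, $\HH^{(\lambda)}$ with
$\lambda\ne\frac12$, or $\OO(s)$.
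\item $\omega$ is pinched with ratio $2$ for some inner product on $V$.
\item Any two elements of $A$ generate a finite-dimensional subalgebra.
\item $A$ is amenable, and $\omega$ is pinched with some finite ratio for the
inner product of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. Then 3 is clear. Condition 4 follows from compactness and the choice
$E=A$. Condition 2 holds with ratio $1$: use $\ip{sx}{sy}$ for $\OO(s)$, and the
given inner product in the other cases.

Conversely, each of 2, 3 and 4 implies that $A$ is finite-dimensional, by Theorems
\ref{pinch}, \ref{two} and \ref{amen}. Theorem \ref{fin} then gives 1.
\end{proof}

By Note \ref{quad}, the theorem covers all normed noncommutative Jordan division
algebras. Moreover, 1 and 3 are equivalent for every nonzero real noncommutative
Jordan algebra without zero divisors.

\begin{corollary}\label{UW}
Let $A$ be a real unital algebra with an inner product norm such that $|1|=1$ and
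$\frac12|a|\,|b|\le|ab|\le|a|\,|b|$ for all $a,b$. Then $A$ is isomorphic to $\R$,
$\C$, some $\HH^{(\lambda)}$ or some $\OO(s)$.
\end{corollary}

\begin{proof}
It is known that such an algebra is flexible and quadratic; see [CZ 94]. We recall
the reason. Put $V=1^\perp$. For $x\in V$, the inequality
$|a+t\,xa|^2\le(1+t^2|x|^2)|a|^2$ shows that $L_x$ is skew. In the same way $R_x$
is skew. So $\ip{xy}1=-\ip xy$, and $\omega(x,y,z)=\ip{xy}z$ is alternating on
$V$. Thus $A=A(V,\omega)$. For orthonormal $x,y\in V$ we have $xy=x\times y$, so
$\omega$ is pinched with ratio $2$.
\end{proof}

\begin{corollary}
The same conclusion holds for a nonzero real noncommutative Jordan algebra with
any norm such that $2^{-2/5}\|a\|\,\|b\|\le\|ab\|\le\|a\|\,\|b\|$ for all $a,b$.
\end{corollary}

\begin{proof}
By Note \ref{quad}, the algebra is an $A(V,\omega)$. Put $\rho=2^{-2/5}$ and
$e=\|1\|$. For $x\in V$, the relation $x^2=-|x|^2$ gives
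$\sqrt e\,|x|\le\|x\|\le\sqrt{e/\rho}\,|x|$. So for orthonormal $x,y\in V$ we have
$\rho e\le\|x\times y\|\le e/\rho$, and then
$\sqrt e\,\rho^{3/2}\le|x\times y|\le\sqrt e/\rho$. The ratio is $\rho^{-5/2}=2$.
\end{proof}

\section{A division algebra of countable dimension}

The example in this section shows that Theorem \ref{main} cannot be freed of all
hypotheses. It uses Clifford multiplication, as do the one-sided division algebras
of Cuenca [Cu 92] and Rodr\'iguez [Rod 92].

\begin{lemma}\label{ext}
Let $A=A(V,\omega)$ be finite-dimensional, with $V=E\oplus U\ne0$ an orthogonal
sum. Suppose that $L_e$ is injective for all nonzero $e\in E$. Then $\omega$
extends to an alternating form $\omega'$ on a finite-dimensional orthogonal sum
$V\oplus W$, with $W\ne0$, such that:
\begin{enumerate}
\item $\omega'(E,V,W)=0$;
\item left multiplication by each nonzero $x\in V$ is injective on
$A(V\oplus W,\omega')$.
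\end{enumerate}
\end{lemma}

\begin{proof}
On the exterior algebra $\Lambda V$, let $\Gamma$ be the parity operator, and put
$c_x\psi=x\wedge\psi-\iota_x\psi$. Then $c_x$ is skew, $c_x^2=-|x|^2$, and
$c_x\Gamma$ is symmetric. Write $a_U$ for the projection of $a\in A$ onto $U$, and
define $d_x:A\to\Lambda^2U$ by $d_xa=x_U\wedge a_U$. On
$A'=(A\oplus\Lambda^2U)\otimes\Lambda V$ consider the skew operators
\[
T_x=\begin{pmatrix}L_x\otimes\Gamma&-d_x^*\otimes1\\
d_x\otimes1&1\otimes c_x\end{pmatrix}\qquad(x\in V).
\]
Identify $A$ with $A\otimes1$, and put $W=A^\perp$. For $x,y\in V$ we have
$T_x1=x$ and $T_xy=xy+(x_U\wedge y_U)\otimes1$. So $T_xy+T_yx\in\R1$. There is
therefore an alternating form $\omega'$ on $V\oplus W$, zero on $W$, with
$\omega'(x,Y,Z)=\ip{T_xY}Z$ for $x\in V$. It extends $\omega$ and satisfies 1. In
the new algebra, left multiplication by $x\in V$ is $T_x$.

Let $|x|=1$ and $T_x(\alpha,\beta)=0$. The two rows give
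\[
\beta=(d_x\otimes c_x)\alpha,\qquad
(L_x\otimes\Gamma)\alpha=(d_x^*d_x\otimes c_x)\alpha .
\]
Take the inner product of the second equation with $(1\otimes c_x)\alpha$. The
left side gives $0$, because $L_x\otimes c_x\Gamma$ is skew. The right side gives
$|\beta|^2$. Hence $\beta=0$ and
$\alpha\in(\ker L_x\cap\ker d_x)\otimes\Lambda V$.

A nonzero $y\in\ker L_x\cap\ker d_x$ would be a vector of $V$ orthogonal to $x$,
with $x\times y=0$ and with $x_U,y_U$ dependent. The plane $\spn(x,y)$ would then
contain a nonzero $e\in E$, and $L_e$ would not be injective. So $\alpha=0$.
\end{proof}

\begin{proposition}\label{example}
There is an amenable division algebra $A(V,\omega)$ of countably infinite
dimension with $|ab|\le|a|\,|b|$ for all $a,b$.
\end{proposition}

\begin{proof}
Start with $V_{-1}=0$, $V_0=\R^2$ and the zero form. Apply Lemma \ref{ext}
repeatedly, with $E=V_{n-1}$ inside $V_n$, to obtain $V_{n+1}=V_n\oplus W_{n+1}$.
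Let $V$ be the union and $\omega$ the resulting form. Then
$\omega(x,y,\cdot)\ne0$ for independent $x,y$. Moreover
$\omega(V_{n-1},V_n,W_k)=0$ for all $k>n$.

Multiply the inner products of $W_1,W_2,\dots$ successively by constants. Choose
them so large that the part of $\omega$ added at step $n$ has norm at most
$2^{-n}$. Then $\omega$ has norm at most $1$. The product $\times$ is defined on
$V$, and $V_{n-1}\times V_n\subset V_n$. By \eqref{norm}, the algebra
$A(V,\omega)$ has no zero divisors and $|ab|\le|a|\,|b|$.

Given finitely many elements $a$, the finite-dimensional spaces $\R\oplus V_n$ are
invariant under all their operators $L_a$ and $R_a$ for large $n$. So the algebra
is amenable. For $a\ne0$ these operators are injective, hence bijective on each
such space, and hence bijective.
\end{proof}

\begin{problem}
Proposition \ref{example} shows that amenability alone does not suffice in
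condition 4 of Theorem \ref{main}. It also shows that the lower bound in Corollary
\ref{UW} cannot be replaced by the division property. Finally, ``two elements''
cannot be replaced by ``one element'' in condition 3.

We leave open whether an infinite-dimensional inner product space can carry an
alternating trilinear form pinched with some finite ratio. By Theorems \ref{pinch}
and \ref{amen}, the ratio of such a form would exceed $2$ for every inner product,
and the algebra it defines on the completion would not be amenable.
\end{problem}

\section*{Summary}

An alternating trilinear form pinched with ratio $2$ exists only in dimensions
$0$, $1$, $3$ and $7$. Consequently the classification of real noncommutative
Jordan division algebras by vector isotopy holds, for quadratic algebras of any
dimension, under this pinching condition. It also holds when every subalgebra on
two generators is finite-dimensional, and when the algebra is amenable and pinched
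with any finite ratio.

\medskip
\noindent\textbf{Keywords.} Division algebra, noncommutative Jordan algebra,
quadratic algebra, normed algebra, vector isotopy, cross product, pinching.

\end{document}
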